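\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{\mathcal{E}}

\begin{document}
\title{Accuracy of the closed-form ratio of $G$-Wishart normalizing constants on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bayes factor for an edge in a Gaussian graphical model contains a ratio of two $G$-Wishart prior normalizing constants. In practice this ratio is often replaced by a closed-form approximation of Mohammadi, Massam, and Letac. Its error had been bounded when all paths between the endpoints of the edge are disjoint, and its accuracy on general graphs was left open. We bound the error on every graph by a sum over the cycles through the edge, with weights that decay geometrically in the cycle length. The bound is asymptotically exact as the shape parameter $\delta$ grows. We also show that the approximation breaks down when the mean degree passes approximately $\delta$. For a sparse random graph with mean degree $\lambda<\delta-1$, the logarithmic error summed over all edges has bounded expectation. For $\lambda>\delta+8$ it grows at least linearly in the number of vertices, although such graphs have almost no short cycles. On triangle-free graphs the error per edge is unbounded as the mean degree grows, so no uniform guarantee exists.
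\end{abstract}

\section{Introduction}
Gaussian graphical models describe which partial correlations in a set of variables are zero. In a Bayesian analysis the precision matrix usually receives the conjugate $G$-Wishart prior \citep{Roverato}, and the graph is learned by repeatedly comparing two graphs that differ in one edge. Each comparison requires the ratio of the two prior normalizing constants. An error in this ratio multiplies the Bayes factor by the same amount whatever the data are.

The constants can be estimated by Monte Carlo integration \citep{AtayKayis}, and an exact but complicated expression is available for every graph \citep{Uhler}. For large model searches a cheaper method is needed. \citet{MML} therefore approximated the ratio by a quotient of two gamma functions, which depends on the graph only through the number of common neighbors of the two endpoints. This approximation is implemented in the package {\tt BDgraph}, and it is also used inside other samplers \citep{Boom}.

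The following is known about its accuracy. \citet{MML} gave an explicit error bound for the case in which all paths between the two endpoints are disjoint. For other graphs they proved accuracy under a technical assumption, which they examined numerically. An earlier version of their paper \citep{LMM} shows that the error always has the same sign, and it reports that the accuracy ratio $Q_e$, defined in \eqref{defQ} below, was between $0.55$ and $1$ in all experiments. \citet{Wong} found that for the four-cycle the relative error is asymptotic to $1/(2\delta^2)$, where $\delta$ is the shape parameter. In most graphs of interest the paths overlap, and the question of when the approximation can be trusted has remained open.

This paper answers that question in three steps. First, the error is expressed exactly in terms of canonical correlations between the neighborhoods of the two endpoints. Second, it is bounded on every graph, without further assumptions, by a sum over cycles. This bound has the correct leading term as $\delta\to\infty$. Third, we show that the absence of short cycles does not guarantee accuracy. For sparse random graphs, and for regular graphs of large girth, we locate the degree at which the approximation fails within an interval whose length is bounded uniformly in $\delta$. Table \ref{overview} gives an overview.

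\begin{table}[t]
\centering
\caption{The logarithmic error $\eps_e$ for one edge, and its sum $\Err_G$ over all edges of a graph with $p$ vertices. Here $\theta=1/(\delta-1)$ for $\delta\ge4$, and $\theta\approx0.464$ for $\delta=3$.}
\label{overview}
{\small
\begin{tabular}{ll}
\hline
Setting & Result\\
\hline
Any graph & $\eps_e\le\text{const}\times\sum_{\text{cycles through }e}\theta^{\,\text{length}-3}$\\
Fixed graph, $\delta\to\infty$ & this bound is asymptotically exact\\
Random graph, mean degree $\lambda<1/\theta$ & $\E\,\Err_G=O(1)$\\
Random graph, mean degree $\lambda>\delta+8$ & $\Err_G\ge\text{const}\times p$ with high probability\\
Triangle-free graph, mean degree $\lambda\ge\delta$ & mean error per edge $\ge\frac12\log\frac{\lambda-1}{16\delta}$\\
\hline
\end{tabular}}
\end{table}

Two difficulties have to be overcome. The first is that the submatrices of a $G$-Wishart matrix have intractable marginal distributions when the graph is not decomposable. We start from the density ratio of \citet{Dickey}, in a Fourier form related to that of \citet{Wong}, and we only use the conditional distribution of one or two rows given all others, as in column-wise Gibbs samplers \citep{Wang}. Expansions of covariances over paths are known \citep{Jones}, but their terms contain dependent random determinants. We instead condition on the neighbors of a vertex one at a time, in the manner of the self-avoiding walk construction of \citet{Weitz}, and we use fractional moments as in \citet{Aizenman}. The second difficulty is to prove that the approximation fails on graphs that look like trees locally. For this we use that a rescaled version of the true constant is log-convex in $\delta$, whereas its approximation is not.

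Section \ref{secex} introduces two examples and Section \ref{secmodel} fixes the notation. Section \ref{secedge} treats a single edge and Section \ref{seclarge} treats large graphs. The examples are revisited in Section \ref{secrev}, which is followed by a discussion. The longer proofs are in the appendices.

\section{Two examples}\label{secex}
\subsection{Example 1: Sparse random graphs}
A common prior on graphs with $p$ vertices includes each edge independently with probability $\lambda/p$. We denote it by $\mathcal G(p,\lambda/p)$. For $\lambda>1$ such graphs have a giant component with many long overlapping paths, so the bound for disjoint paths does not apply. The expected number of cycles of any fixed length stays bounded, however. One may therefore expect the approximation to become exact as $p\to\infty$ for every fixed $\lambda$.

\subsection{Example 2: Two groups of variables}
Suppose that there are two groups of $n$ variables, with all edges between the groups and none within them. The endpoints of an edge have no common neighbors. The approximation thus takes the same value for every $n$, and it is exact for $n=1$. The question is whether it stays within a constant factor of the true ratio.

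\section{Model specification}\label{secmodel}
\subsection{The $G$-Wishart distribution}
Let $G=(V,E)$ be a finite simple graph with $p$ vertices. Write $N(v)$ for the set of neighbors of $v$ and $d_v=|N(v)|$. Let $\mathcal P_G$ be the cone of positive definite matrices $K$ with $K_{uv}=0$ for all distinct nonadjacent $u,v$. The $G$-Wishart distribution with shape $\delta$ and identity scale has density $|K|^{(\delta-2)/2}e^{-\tr K/2}/I_G(\delta)$ on $\mathcal P_G$, where
\[
I_G(\delta)=\int_{\mathcal P_G}|K|^{(\delta-2)/2}e^{-\tr K/2}\,dK
\]
and $dK$ is Lebesgue measure on the diagonal and edge entries. We assume $\delta\ge2$ throughout, which includes the usual choice $\delta=3$.

\subsection{The approximation and its error}
For $x>0$ put
\begin{equation}\label{defg}
g(x)=\frac{\Gamma(x/2)}{2\sqrt\pi\,\Gamma((x+1)/2)}=\frac1{2\pi}\int_{\mathbb R}(1+t^2)^{-(x+1)/2}dt .
\end{equation}
This function is decreasing and satisfies $g(x)g(x+1)=1/(2\pi x)$. Consequently
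\begin{equation}\label{gbounds}
(2\pi x)^{-1/2}\le g(x)\le(2\pi(x-1))^{-1/2},\qquad x>1.
\end{equation}

Fix an edge $e=\{i,j\}$ of $G$, and define
\begin{gather*}
C=N(i)\cap N(j),\qquad W=V\setminus(C\cup\{i,j\}),\\
A=N(i)\cap W,\qquad B=N(j)\cap W,\qquad \nu=\delta+|C|.
\end{gather*}
The sets $A$ and $B$ are disjoint. The approximation of \citet{MML} is $I_{G-e}(\delta)/I_G(\delta)\approx g(\nu)$. We measure its accuracy by
\begin{equation}\label{defQ}
Q_e=\frac{I_{G-e}(\delta)}{g(\nu)\,I_G(\delta)},\qquad \eps_e=\eps(G,e)=-\log Q_e .
\end{equation}
Using the approximation multiplies the Bayes factor of $G$ against $G-e$ by $\exp(\eps_e)$.

\subsection{Conditional covariances as inner products}
For $U\subseteq V$ let $K_U$ be the principal submatrix of $K$ on $U$. Let $H_U$ be the Euclidean space with a basis $(x^U_v)_{v\in U}$ whose Gram matrix is $K_U^{-1}$. If $X\sim N(0,K^{-1})$, then $K_U^{-1}$ is the covariance matrix of $X_U$ given the other variables. This gives the following identification.
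\begin{itemize}
\item[(P)] If $U'\subseteq U$, then $H_{U'}$ is the orthogonal complement of $\{x_v^U:v\in U\setminus U'\}$ in $H_U$, and for $v\in U'$ the vector $x_v^{U'}$ is the projection of $x_v^U$ on $H_{U'}$.
\end{itemize}
For $S\subseteq V$ let $H_U(S)$ be the span of $\{x_v^U:v\in S\cap U\}$, and let $P_U(S)$ be the orthogonal projection on it. The canonical correlations between two subspaces are the cosines of their principal angles.

\section{The error for a single edge}\label{secedge}
\subsection{An expression for the ratio}

\begin{lemma}\label{lemrep}
Let $K$ be $G$-Wishart, and let $\rho_1,\rho_2,\ldots$ be the nonzero canonical correlations between $H_W(A)$ and $H_W(B)$. Let $T$ be independent of $K$, with density proportional to $(1+t^2)^{-(\nu+1)/2}$. Then
\begin{equation}\label{rep}
Q_e=\E\prod_l(1+\rho_l^2T^2)^{-1/2}.
\end{equation}
\end{lemma}
\textbf{Proof.} See Appendix A.\\

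The common neighbors of $i$ and $j$ are thus treated exactly by the approximation. What it ignores is the correlation between their remaining neighbors. In particular $Q_e\le1$, in agreement with \citet{LMM}.

\subsection{Decay of correlations along paths}
Let $\alpha=\min(1,\delta/4)$, so that $\frac12\le\alpha\le1$. For a standard normal $Z$ and an independent chi-squared variable $\chi^2_x$ with $x\ge\delta$, define
\begin{equation}\label{defm}
m(x)=\E\Big(\frac{Z^2}{\chi^2_x}\Big)^{\alpha}=\frac{\Gamma(\alpha+\frac12)\,\Gamma(\frac x2-\alpha)}{\sqrt\pi\,\Gamma(\frac x2)},\qquad \theta=m(\delta+1).
\end{equation}
The function $m$ is decreasing. For $\delta\ge4$ we have $m(x)=1/(x-2)$ and $\theta=1/(\delta-1)$. For $\delta=3$ we have $\theta=\Gamma(5/4)^2/\sqrt\pi\approx0.4635$, and for $\delta=2$ we have $\theta=2/\pi$. By log-convexity of $\Gamma$, this choice of $\alpha$ minimizes $\theta$ over $\alpha\le1$. Hence $\theta\le1/(\delta-1)$ for all $\delta\ge2$.

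For $v\in U\subseteq V$ consider the squared multiple correlation
\[
r(v,U)=\frac{\|P_U(B)\,x_v^U\|^2}{\|x_v^U\|^2},
\]
which equals $1$ if $v\in B$. The next lemma is the main step of the argument.

\begin{lemma}\label{lemstep}
Let $K$ be $G$-Wishart. Suppose that $v\in U\setminus B$ has at least one neighbor outside $U$. Let $u_1,\ldots,u_n$ be its neighbors in $U$, in any order, and put $U_k=U\setminus\{v,u_1,\ldots,u_{k-1}\}$. Then
\[
\E\,r(v,U)^\alpha\le\theta\sum_{k=1}^n\E\,r(u_k,U_k)^\alpha .
\]
\end{lemma}
\textbf{Proof.} See Appendix B.\\

All expectations here are taken under the distribution for the full graph $G$. This is what allows the inequality to be iterated when paths overlap.

\subsection{An error bound for every graph}
Let $\mathcal C_e$ be the set of cycles $(i,v_1,\ldots,v_k,j)$ such that $v_1,\ldots,v_k\in W$ and $v_k$ is the only one of these vertices in $B$. Each such cycle $\gamma$ has length $|\gamma|=k+2\ge4$. Let $\kappa$ be the maximal number of vertex-disjoint paths from $A$ to $B$ within $W$.

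\begin{theorem}\label{thmedge}
Let $G$ be any graph, $e$ any edge of $G$, and $\delta\ge2$.
\begin{itemize}
\item[(a)] The error satisfies
\begin{equation}\label{main}
0\le\eps_e\le\frac{m(\nu)}2\sum_{\gamma\in\mathcal C_e}\theta^{|\gamma|-3}.
\end{equation}
\item[(b)] It also satisfies $\eps_e\le\log\{g(\nu)/g(\nu+\kappa)\}\le\frac12\log\{(\nu+\kappa)/(\nu-1)\}$.
\item[(c)] We have $\eps_e=0$ if and only if $e$ lies on no chordless cycle of length at least four.
\item[(d)] Suppose that such cycles exist, that the shortest have length $\ell$, and that there are $n_\ell$ of this length. Then $\eps_e$ and the right side of \eqref{main} are both asymptotic to $n_\ell/(2\delta^{\ell-2})$ as $\delta\to\infty$.
\end{itemize}
\end{theorem}
\textbf{Proof.} See Appendix C.\\

For the four-cycle, part (d) gives the value $1/(2\delta^2)$ of \citet{Wong}.

Suppose that $G$ has maximal degree $\Delta$ with $(\Delta-1)\theta<1$. At most $(\Delta-1)^{k-2}$ cycles of length $k$ pass through $e$, and no member of $\mathcal C_e$ is shorter than $\ell$ (Appendix C). Therefore
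\begin{equation}\label{bdeg}
\eps_e\le\frac{m(\delta)(\Delta-1)}{2}\times\frac{\{(\Delta-1)\theta\}^{\ell-3}}{1-(\Delta-1)\theta},
\end{equation}
whatever the number of vertices is.

\section{Performance on large graphs}\label{seclarge}
A model search reaches a graph through many single-edge moves, so errors can accumulate. Order the edges of $G$ as $e_1,e_2,\ldots$, and let $G_k$ be the graph on $V$ with the first $k$ edges. Let $s_k$ be the number of common neighbors of the endpoints of $e_k$ in $G_k$. Starting from the empty graph, for which $I_\emptyset(\delta)=\{2^{\delta/2}\Gamma(\delta/2)\}^p$, the approximation gives
\[
\hat I_G(\delta)=I_\emptyset(\delta)\prod_kg(\delta+s_k)^{-1},\qquad
\Err_G(\delta)=\log\frac{I_G(\delta)}{\hat I_G(\delta)}=\sum_k\eps(G_k,e_k).
\]
These quantities can depend on the order when $G$ has triangles. All statements below hold for all orders simultaneously. A cycle of $G$ can appear in \eqref{main} only at the step that adds its last edge. Hence
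\begin{equation}\label{total}
0\le\Err_G(\delta)\le\frac{m(\delta)}2\sum_{\gamma}\theta^{|\gamma|-3},
\end{equation}
where the sum is over the cycles of $G$ of length at least four.

\begin{theorem}\label{thmphase}
Fix $\delta\ge2$.
\begin{itemize}
\item[(a)] Let $G\sim\mathcal G(p,\lambda/p)$ with $\lambda\theta<1$. For a fixed pair $e$ of vertices, write $G+e$ for $G$ with that edge included. Then
\[
\E\,\eps(G+e,e)\le\frac{m(\delta)\lambda^3\theta}{2(1-\lambda\theta)\,p},
\qquad
\E\,\Err_G(\delta)\le\frac{m(\delta)\lambda^4\theta}{16(1-\lambda\theta)} .
\]
\item[(b)] Let $G\sim\mathcal G(p,\lambda/p)$ with fixed $\lambda>\delta+8$. There is a $c_0>0$ such that $\Err_G(\delta)\ge c_0p$ with probability tending to one as $p\to\infty$.
\item[(c)] Consider a sequence of $\Delta$-regular graphs whose girth tends to infinity. If $(\Delta-1)\theta<1$, and in particular if $\Delta<\delta$, then $\Err_G(\delta)/p\to0$. If $\Delta>\delta+6$, then $\liminf\Err_G(\delta)/p>0$.
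\end{itemize}
\end{theorem}
\textbf{Proof.} See Appendix D.\\

The divergence of the cycle sum at degrees near $\delta$ thus reflects a real failure of the approximation. Further beyond this point the error per edge becomes large, and no assumption on the girth or on randomness is needed to show it.

\begin{theorem}\label{thmdense}
Let $G$ be triangle-free, with mean degree $\lambda\ge\delta$ and maximal degree $\Delta$. Then
\[
\frac12\log\frac{\lambda-1}{16\,\delta}\le\frac{\Err_G(\delta)}{|E|}\le\frac12\log\frac{\delta+\Delta-1}{\delta-1}.
\]
\end{theorem}
\textbf{Proof.} See Appendix D.\\

On a regular triangle-free graph of degree $\Delta\ge\delta$, the mean error per edge is therefore $\frac12\log(\Delta/\delta)$ up to an absolute additive constant.

\section{The examples revisited}\label{secrev}
Consider Example 1 with $\delta=3$, so that $m(\delta)=1/\sqrt2$ and $1/\theta\approx2.157$. By Theorem \ref{thmphase}, the expected error for a proposed edge is at most $0.31/p$ when $\lambda=1$, and at most $18/p$ when $\lambda=2$. When $\lambda>11$, the mean error over the moves that build the graph stays bounded away from zero. The expectation formulated in Section \ref{secex} is therefore correct for small $\lambda$ and wrong for large $\lambda$.

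In Example 2 the ratio can be computed exactly. The constant $I_G(\delta)$ of a complete bipartite graph is known from \citet{Uhler}; we calculate the ratio directly. Write the off-diagonal block of $K$ as $D_1^{1/2}YD_2^{1/2}$, where $D_1$ and $D_2$ are the two diagonal blocks. The diagonal entries of $K$ are then independent $\chi^2_{\delta+n}$ variables. The matrix $Y$ is independent of them and has density proportional to $|I-YY'|^{(\delta-2)/2}$.

Let $y'$ be the first row of $Y$. Substituting $\tilde Y(I-yy')^{1/2}$ for the other $n-1$ rows shows that $y$ has density proportional to $(1-\|y\|^2)^{(\delta+n-3)/2}$. So $Y_{11}$ has density proportional to $(1-y_1^2)^{(\delta+2n-4)/2}$, and the value of this density at zero is $1/\{2\pi g(\delta+2n-2)\}$. The ratio $I_{G-e}/I_G$ equals this value times $\E(K_{ii}K_{jj})^{-1/2}=2\pi g(\delta+n-1)^2$. Thus
\[
Q_e=\frac{g(\delta+n-1)^2}{g(\delta)\,g(\delta+2n-2)}.
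\]
For $\delta=3$ this is $0.961$ when $n=2$ and $0.534$ when $n=15$, and it tends to zero at the rate $n^{-1/2}$. The empirical lower value $0.55$ is already crossed with thirty variables. Since $\kappa=n-1$ here, the example also shows that Theorem \ref{thmedge}(b) is sharp for fixed $\delta$, up to a bounded additive term.

\section{Discussion}
The closed-form approximation has the following properties on general graphs.
\begin{itemize}
\item It is exact precisely for the edges that lie on no chordless cycle of length at least four. For all other edges it overstates the evidence in favor of the edge.
\item Its error has an explicit bound that allows overlapping paths and is asymptotically exact in $\delta$.
\item On sparse random graphs and regular graphs of large girth, it changes from accurate to inaccurate at degree $\delta+O(1)$.
\item For fixed $\delta$ there is no accuracy guarantee that holds uniformly over all graphs.
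\end{itemize}
In applications the degrees of the visited graphs should therefore be compared with $\delta$, even when these graphs are very sparse relative to $p$.

Some questions are not answered here. Theorem \ref{thmphase} does not cover the range $1/\theta\le\lambda\le\delta+8$. We expect the change to occur at $\lambda=1/\theta$, but we have not proved this. The bound \eqref{main} is conservative for small $\delta$: for the four-cycle with $\delta=3$ it gives $0.164$, whereas $\eps_e=0.040$. Finally, all results concern the identity scale matrix, for which the approximation was designed.

\appendix

\section{Proof of Lemma \ref{lemrep}}
We first record a standard change of variables. Let $F$ be a single vertex or a pair of adjacent vertices, and let $U=V\setminus F$. For $a,b\in F$ put
\[
w_a=\sum_{u\in N(a)\cap U}K_{au}\,x_u^U,\qquad M_{ab}=K_{ab}-\langle w_a,w_b\rangle .
\]
Then $M$ is the Schur complement of $K_U$ in $K$. Hence $K$ is positive definite if and only if $K_U$ and $M$ are, and
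\[
|K|=|K_U|\,|M|,\qquad \tr K=\tr K_U+\tr M+\sum_{a\in F}\|w_a\|^2 .
\]
Replacing $K_F$ by $M$ has unit Jacobian. For fixed $K_U$, the vector $w_a$ is a linear bijective image of the free entries $K_{au}$, $u\in U$. This proves the following fact.
\begin{itemize}
\item[(R)] Given $K_U$, the matrix $M$ and the vectors $w_a$ are independent. Each $w_a$ is standard Gaussian in $H_U(N(a))$, and $M$ has density proportional to $|M|^{(\delta-2)/2}e^{-\tr M/2}$. So $M$ is $\chi^2_\delta$ if $|F|=1$, and it is Wishart with $\delta+1$ degrees of freedom and identity scale if $|F|=2$.
\end{itemize}

Now take $F=\{i,j\}$. Let $\varphi(y)$ be the integral of the density of $M$ over $M_{11}$ and $M_{22}$ at $M_{12}=y$. It is continuous by dominated convergence. The characteristic function of $M_{12}$ is $(1+t^2)^{-(\delta+1)/2}$, so for every $y$,
\[
\varphi(y)=\frac1{2\pi}\int\cos(ty)(1+t^2)^{-(\delta+1)/2}dt .
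\]
The cone $\mathcal P_{G-e}$ is the section of $\mathcal P_G$ on which $M_{12}=-\langle w_i,w_j\rangle$. The same change of variables on this section gives the Savage--Dickey identity
\[
\frac{I_{G-e}(\delta)}{I_G(\delta)}=\E\,\varphi(-\langle w_i,w_j\rangle).
\]
By (P) we have the orthogonal decompositions
\[
H_U(N(i))=H_U(C)\oplus H_W(A),\qquad H_U(N(j))=H_U(C)\oplus H_W(B).
\]
The nonzero canonical correlations between these two spaces are therefore $|C|$ ones together with the $\rho_l$. In canonical bases, $\langle w_i,w_j\rangle$ is a sum of products of independent standard normal variables, weighted by these correlations. Thus
\[
\E\{\cos(t\langle w_i,w_j\rangle)\mid K_U\}=(1+t^2)^{-|C|/2}\prod_l(1+\rho_l^2t^2)^{-1/2}.
\]
Fubini's theorem and \eqref{defg} now give \eqref{rep}.

\section{Proof of Lemma \ref{lemstep}}
Put $V'=V\setminus\{v\}$ and $U'=U\setminus\{v\}$. We condition on $K_{V'}$ until the last line. This fixes $H_{V'}$, its subspace $H_{U'}$, and all the numbers $r(u_k,U_k)$. By (R),
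\[
w=\sum_{u\in N(v)}K_{vu}\,x_u^{V'}
\]
is standard Gaussian in $H_{V'}(N(v))$, and $\sigma=K_{vv}-\|w\|^2$ is an independent $\chi^2_\delta$ variable. By (P), the projection of $w$ on $H_{U'}$ is $w'=\sum_kK_{vu_k}x_{u_k}^{U'}$. Write
\[
P=P_{U'}(B),\qquad q=\|Pw'\|^2,\qquad \sigma'=K_{vv}-\|w'\|^2 .
\]

\noindent\textit{Step 1: a formula for $r(v,U)$.}
Block inversion of $K_U$ gives $\|x_v^U\|^2=1/\sigma'$ and
\[
x_u^U=x_u^{U'}-\langle x_u^{U'},w'\rangle\,x_v^U,\qquad u\in U'.
\]
Since $v\notin B$, the space $H_U(B)$ consists of the vectors $y-\langle y,w'\rangle x_v^U$ with $y\in H_{U'}(B)$. For $\|y\|=1$, the squared cosine between such a vector and $x_v^U$ is $\langle y,w'\rangle^2/(\sigma'+\langle y,w'\rangle^2)$. Maximizing over $y$ yields
\[
r(v,U)=\frac q{\sigma'+q}.
\]
Both sides are zero if $B\cap U$ is empty.

\medskip\noindent\textit{Step 2: the denominator.}
Let $z$ be a neighbor of $v$ outside $U$, and put $\eta=\langle w,x_z^{V'}\rangle/\|x_z^{V'}\|$. The vector $x_z^{V'}$ lies in $H_{V'}(N(v))$ and is orthogonal to $H_{U'}$. Hence $\eta$ is standard normal and independent of $w'$, and $\|w\|^2\ge\|w'\|^2+\eta^2$. It follows that $\sigma'\ge\sigma+\eta^2$, and $\sigma+\eta^2$ is a $\chi^2_{\delta+1}$ variable that is independent of $q$. Therefore
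\begin{equation}\label{step2}
\E\,r(v,U)^\alpha\le\E(\chi^2_{\delta+1})^{-\alpha}\times\E\,q^\alpha .
\end{equation}

\noindent\textit{Step 3: the numerator.}
By (P), the vectors $y_k=x_{u_k}^{U_k}/\|x_{u_k}^{U_k}\|$ form the Gram--Schmidt orthonormal basis of $H_{U'}(N(v))$. The vector $w'$ is a centered Gaussian vector in this space. Its covariance is at most the identity, because it is a projection of $w$. So $\sum_kZ_ky_k$, with independent standard normal $Z_k$, is distributed as $w'$ plus an independent centered Gaussian vector. The function $y\mapsto\|Py\|^{2\alpha}$ is convex since $2\alpha\ge1$. This gives the first inequality in
\[
\E\,q^\alpha\le\E\Big\|\sum_kZ_kPy_k\Big\|^{2\alpha}
\le\E\Big(\sum_kZ_k^2\|Py_k\|^2\Big)^\alpha
\le\E|Z|^{2\alpha}\sum_k\|Py_k\|^{2\alpha}.
\]
The second is Jensen's inequality for the signs of the $Z_k$, and the third is subadditivity of $x\mapsto x^\alpha$. Both use $\alpha\le1$.

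Finally, (P) shows that
\[
H_{U'}(B)\subseteq H_{U'}(\{u_1,\ldots,u_{k-1}\})\oplus H_{U_k}(B),
\]
and $y_k$ is orthogonal to the first summand. Hence
\begin{equation}\label{enlarge}
\|Py_k\|^2\le r(u_k,U_k).
\end{equation}
Substitute these bounds in \eqref{step2}, use \eqref{defm}, and average over $K_{V'}$. This completes the proof.

\section{Proof of Theorem \ref{thmedge}}
\textit{Part (a).}
Suppose that $v\in U$ has a neighbor outside $U$. We claim that
\begin{equation}\label{paths}
\E\,r(v,U)^\alpha\le\sum_{\pi}\theta^{\,\text{number of edges of }\pi},
\end{equation}
where $\pi$ ranges over the self-avoiding paths in $U$ that start at $v$ and end at their first vertex in $B$. If $v\in B$, both sides equal $1$. Otherwise apply Lemma \ref{lemstep}. Each $u_k$ has the neighbor $v$ outside $U_k$, so the claim follows by induction on $|U|$.

Write $A=\{a_1,\ldots,a_n\}$ and $W_k=W\setminus\{a_1,\ldots,a_{k-1}\}$. The normalized vectors $y_k\propto x_{a_k}^{W_k}$ form an orthonormal basis of $H_W(A)$. The Gram matrix of the vectors $P_W(B)y_k$ has the nonzero eigenvalues $\rho_l^2$. As in \eqref{enlarge}, its $k$th diagonal entry is at most $r(a_k,W_k)$. Hadamard's determinant inequality therefore gives
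\[
\prod_l(1+\rho_l^2T^2)\le\prod_k\{1+r(a_k,W_k)T^2\}.
\]
We have $\log(1+x)\le\min(x,\sqrt x)\le x^\alpha$ for $x\ge0$, and $T^2$ is distributed as $Z^2/\chi^2_\nu$. Lemma \ref{lemrep} and Jensen's inequality thus yield
\[
0\le\eps_e\le\frac12\sum_k\E\log\{1+r(a_k,W_k)T^2\}\le\frac{m(\nu)}2\sum_k\E\,r(a_k,W_k)^\alpha .
\]
Each $a_k$ has the neighbor $i$ outside $W_k$, so \eqref{paths} applies. Adding $i$ and $j$ to a path in \eqref{paths} gives a member of $\mathcal C_e$ with three more edges, and different paths give different cycles. This proves \eqref{main}.

\medskip\noindent\textit{Part (b).}
By Menger's theorem some set $S\subseteq W$ of size $\kappa$ meets every path from $A$ to $B$ in $W$. The matrix $K_{W\setminus S}$ is block diagonal over the connected components of $W\setminus S$, and no component meets both $A$ and $B$. So $H_{W\setminus S}(A)$ and $H_{W\setminus S}(B)$ are orthogonal. By (P), the inner products between $H_W(A)$ and $H_W(B)$ then depend only on projections on the $\kappa$-dimensional space $H_W(S)$. There are consequently at most $\kappa$ nonzero $\rho_l$. Bounding them by $1$ in \eqref{rep} gives $Q_e\ge g(\nu+\kappa)/g(\nu)$. The second inequality follows from \eqref{gbounds}.

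\medskip\noindent\textit{Part (c).}
Removing $i$ and $j$ from a chordless cycle through $e$ of length at least four leaves a path from $A$ to $B$ in $W$. Conversely, a shortest path from $A$ to $B$ in $W$ has no chords and no interior vertex in $A\cup B$. It therefore forms such a cycle with $i$ and $j$. This also shows that the shortest members of $\mathcal C_e$ are exactly the shortest chordless cycles through $e$ of length at least four.

If there is no such path, then $\kappa=0$, and $\eps_e=0$ by (b). Otherwise let $O$ be the adjacency matrix of one such path. At $K=I-O/3\in\mathcal P_G$, the Neumann series shows that the entry of $K_W^{-1}$ between the endpoints of the path is positive. Some $\rho_l$ is therefore nonzero on an open subset of $\mathcal P_G$, and $Q_e<1$ by \eqref{rep}.

\medskip\noindent\textit{Part (d).}
For $\delta\ge4$ we have $m(\nu)=1/(\nu-2)$ and $\theta=1/(\delta-1)$. The right side of \eqref{main} is thus asymptotic to $n_\ell/(2\delta^{\ell-2})$, and it remains to bound $\eps_e$ from below.

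Write $K=\delta I+\sqrt\delta\,Y$. On its free entries, $Y$ has density proportional to the product of
\[
h_\delta(y)=(1+y/\sqrt\delta)_+^{(\delta-2)/2}e^{-\sqrt\delta\,y/2}
\]
over its eigenvalues $y$. The function $h_\delta$ is log-concave, equals $1$ at zero, and converges locally uniformly to $e^{-y^2/4}$. For large $\delta$ it is therefore at most $2e^{-|y|/8}$. By dominated convergence, $Y$ converges in distribution to a matrix with density proportional to $e^{-\tr Y^2/4}$. In this limit the edge entries are independent and standard normal.

Put $\Sigma=\delta K_W^{-1}=(I+Y_W/\sqrt\delta)^{-1}$ and
\[
\zeta=\sum_l\rho_l^2=\tr(\Sigma_{AA}^{-1}\Sigma_{AB}\Sigma_{BB}^{-1}\Sigma_{BA}).
\]
The distance between $A$ and $B$ in $W$ is $\ell-3$. The Neumann series for $\Sigma$ shows that, locally uniformly in $Y$,
\[
\delta^{\ell-3}\zeta\ \to\ \zeta_\infty=\sum_{a\in A,\,b\in B}\Big(\sum_{\pi}\prod_{\{u,v\}\in\pi}Y_{uv}\Big)^2,
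\]
where $\pi$ ranges over the paths in $W$ from $a$ to $b$ with $\ell-3$ edges. Different paths have different edge sets, so $\E\,\zeta_\infty=n_\ell$ under the limiting distribution. Moreover $\delta T^2$ converges in distribution to an independent $Z^2$. Since $\prod_l(1+\rho_l^2T^2)\ge1+\zeta T^2$,
\[
\eps_e\ge1-Q_e\ge\E\{1-(1+\zeta T^2)^{-1/2}\}.
\]
After multiplication by $\delta^{\ell-2}$, the variable in braces converges in distribution to $\zeta_\infty Z^2/2$. Fatou's lemma gives $\liminf\delta^{\ell-2}\eps_e\ge n_\ell/2$, which completes the proof.

\section{Proofs of Theorems \ref{thmphase} and \ref{thmdense}}
\subsection*{Dependence on the shape parameter}
For $x\ge2$ define
\[
\Lambda_G(x)=\log\frac{I_G(x)\,g(x)^{|E|}}{I_\emptyset(x)}=\Err_G(x)+\sum_k\log\frac{g(x)}{g(x+s_k)}.
\]
By \eqref{gbounds}, $1\le g(y)/g(y+1)=2\pi y\,g(y)^2\le2$ for $y\ge2$. Furthermore $\sum_ks_k$ is the number $\tau(G)$ of triangles in $G$. Hence
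\begin{equation}\label{tri}
0\le\Err_G(x)\le\Lambda_G(x)\le\Err_G(x)+\tau(G)\log2 .
\end{equation}
Let $J_G(x)=\int|R|^{(x-2)/2}dR$, where the integral is over the correlation matrices in $\mathcal P_G$. The function $\log J_G$ is convex by H\"older's inequality. It is nonincreasing because $|R|\le1$. The substitution $K_{uv}=R_{uv}(K_{uu}K_{vv})^{1/2}$ gives
\[
I_G(x)=J_G(x)\prod_v2^{(x+d_v)/2}\,\Gamma\Big(\frac{x+d_v}2\Big).
\]
By \eqref{defg} this can be written as $\log J_G=b_G+\Lambda_G$, where
\begin{equation}\label{defb}
b_G(x)=|E|\log(2\pi)-|E|\log g(x)+\sum_v\sum_{k=0}^{d_v-1}\log g(x+k).
\end{equation}
The integral representation of the trigamma function gives
\[
f(x):=(\log g)''(x)=\int_0^\infty\frac{te^{-xt}}{1+e^{-t}}\,dt=\frac1{x^2}\int_0^\infty\frac{te^{-t}}{1+e^{-t/x}}\,dt .
\]
Thus $f$ is positive, and both $f(x)$ and $x^2f(x)$ are decreasing on $(0,\infty)$.

\begin{lemma}\label{lemconvex}
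Let $G$ have mean degree $\lambda>2$. Put $c(x)=(\lambda-2-x)^3/6$ and $\omega=\lambda f(\lambda-2)/(4\lambda-5)$. Then $\Lambda_G(x)/p-\omega c(x)$ is convex on $[2,\infty)$.
\end{lemma}
\textbf{Proof.} Since $x^2f(x)$ is decreasing and $y^{-2}$ is convex,
\[
\sum_{k=0}^{d-1}f(x+k)\le x^2f(x)\int_{x-1/2}^{x+d-1/2}\frac{dy}{y^2}=\frac{x^2f(x)\,d}{(x-\frac12)(x+d-\frac12)}.
\]
The right side is concave in $d$. Averaging over the vertices and using $|E|=p\lambda/2$, we obtain for $x\ge2$
\begin{align*}
\frac{b_G''(x)}p&\le\lambda f(x)\Big\{\frac{x^2}{(x-\frac12)(x+\lambda-\frac12)}-\frac12\Big\}\\
&=\frac{\lambda f(x)}{2x+2\lambda-1}\Big(x+\frac32+\frac1{2x-1}-\lambda\Big)
\le\frac{\lambda f(x)}{2x+2\lambda-1}\,(x+2-\lambda).
\end{align*}
In the last expression the first factor is positive and decreasing. It equals $\omega$ at $x=\lambda-2$, where the second factor changes from negative to positive. Hence $b_G''(x)/p\le\omega(x+2-\lambda)=-\omega c''(x)$. So $b_G/p+\omega c$ is concave, and subtracting it from the convex function $p^{-1}\log J_G$ proves the lemma.\\

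Let $\beta\ge0$ and $h>0$. Put $\delta_1=\lambda+\beta$, and suppose that $L=\delta_1-\delta>0$. Apply Lemma \ref{lemconvex} at the three points $\delta<\delta_1<\delta_1+h$, and use $\Lambda_G(\delta_1)\ge0$. This gives
\begin{equation}\label{extrap}
\frac{\Lambda_G(\delta)}p\ge\omega\Big\{c(\delta)-c(\delta_1)+L\,\frac{c(\delta_1+h)-c(\delta_1)}h\Big\}-\frac Lh\times\frac{\Lambda_G(\delta_1+h)}p .
\end{equation}
As $h\to0$, the expression in braces tends to $L^2(L-3\beta-6)/6$. It is therefore positive for small $h$ whenever
\begin{equation}\label{cond}
\lambda>\delta+2\beta+6 .
\end{equation}

\subsection*{Proof of Theorem \ref{thmphase}}
\textit{Part (a).}
The expected number of cycles of length $k$ through $e$ in $G+e$ is at most $p^{k-2}(\lambda/p)^{k-1}=\lambda^{k-1}/p$. The expected number of all cycles of length $k$ in $G$ is at most $\lambda^k/(2k)$. Insert these bounds in \eqref{main} and \eqref{total}, and sum over $k\ge4$.

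\medskip\noindent\textit{Part (b).}
Take $\beta=1$, so that \eqref{cond} holds, and fix $h>0$ for which the braces in \eqref{extrap} are positive. Let $\lambda_G$ be the realized mean degree, which tends to $\lambda$ in probability. Apply Lemma \ref{lemconvex}, with $\omega$ and $c$ defined by $\lambda_G$, at the fixed points $\delta$, $\lambda+1$, and $\lambda+1+h$. We obtain \eqref{extrap}, and its first term converges in probability to a positive constant.

For the shape parameter $\lambda+1+h$, the constant $\theta$ equals $1/(\lambda+h)$, so part (a) applies to this shape parameter. Also $\E\,\tau(G)\le\lambda^3/6$. By \eqref{tri}, $\E\,\Lambda_G(\lambda+1+h)$ is bounded in $p$, and the second term of \eqref{extrap} tends to zero in probability. The claim now follows from $\Err_G(\delta)\ge\Lambda_G(\delta)-\tau(G)\log2$.

\medskip\noindent\textit{Part (c).}
If $(\Delta-1)\theta<1$, then \eqref{bdeg} shows that $\eps(G_k,e_k)\to0$ uniformly in $k$, because $G_k$ has maximal degree at most $\Delta$ and girth at least that of $G$. Hence $\Err_G(\delta)/p\to0$. This condition holds for $\Delta<\delta$, since $\theta\le1/(\delta-1)$.

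Now let $\Delta>\delta+6$. The graphs are eventually triangle-free, so $\Lambda_G=\Err_G$. Take $\lambda=\Delta$ and $\beta=0$, so that \eqref{cond} holds, and fix a small $h>0$. The first term of \eqref{extrap} is then a positive constant. The second tends to zero by the previous paragraph, applied to the shape parameter $\Delta+h$.

\subsection*{Proof of Theorem \ref{thmdense}}
The upper bound follows from Theorem \ref{thmedge}(b), because $\nu=\delta$ and $\kappa\le\Delta-1$ at every step.

For the lower bound, recall that $J_G$ is nonincreasing and that $\Lambda_G(\lambda)\ge0$. As $G$ has no triangles,
\[
\Err_G(\delta)=\log J_G(\delta)-b_G(\delta)\ge\log J_G(\lambda)-b_G(\delta)\ge b_G(\lambda)-b_G(\delta).
\]
By \eqref{defb}, \eqref{gbounds}, and $\delta\ge2$,
\begin{align*}
b_G(\lambda)-b_G(\delta)&=|E|\log\frac{g(\delta)}{g(\lambda)}-\sum_v\sum_{k=0}^{d_v-1}\log\frac{g(\delta+k)}{g(\lambda+k)}\\
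&\ge\frac{|E|}2\log\frac{\lambda-1}\delta-\frac12\sum_v\sum_{k=0}^{d_v-1}\log\Big(1+\frac\lambda{k+1}\Big)\\
&\ge\frac{|E|}2\log\frac{\lambda-1}\delta-\frac12\sum_v\int_0^{d_v}\log\Big(1+\frac\lambda y\Big)dy .
\end{align*}
The last integral is concave in $d_v$, and it equals $2\lambda\log2$ at $d_v=\lambda$. The subtracted term is therefore at most $p\lambda\log2=\frac12|E|\log16$, which completes the proof.

\end{document}
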